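\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\mathsf d}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Projection operators and Ces\`aro means without symmetry]
{Projection operators and Ces\`aro means on the unit sphere for weight functions without reflection symmetry}
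\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study orthogonal expansions on the sphere for the weight $\prod_j|\la x,v_j\ra|^{2\ka_j}$ of an arbitrary arrangement of hyperplanes. The sharp projection estimates of Sogge and of Dai and Xu, global and local, are shown to hold for all these weights, endpoint included. They yield the exact index of Ces\`aro summability in an interval of exponents $p$. For large multiplicities and $p$ far from $2$, summability forces symmetry: if all $\ka_j>2$, no Ces\`aro method sums every continuous function uniformly unless the hyperplanes are the mirrors of a finite reflection group.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^d$ be the unit sphere of $\RR^{d+1}$, $d\ge2$. A theorem of Sogge \cite{So} states that the Ces\`aro $(C,\delta)$ means of spherical harmonic expansions are uniformly bounded on $L^p(S^d)$ when
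\begin{equation}\label{sogge}
|\tfrac1p-\tfrac12|\ge\tfrac1{d+1}\qquad\text{and}\qquad \delta>d|\tfrac1p-\tfrac12|-\tfrac12 .
\end{equation}
The bound on $\delta$ cannot be lowered \cite{BC}. The theorem rests on a sharp $(L^p,L^2)$ estimate for the projection onto harmonics of degree $n$. Dai and Xu \cite{DX} proved both results for the weight $\prod_{i=1}^{d+1}|x_i|^{2\ka_i}$, with $d$ replaced by $d+2\sum\ka_i-2\min\ka_i$.

Their proof uses a closed formula for the kernel of the projection. So do the results on uniform summability in \cite{LX}, the later kernel estimates in \cite{DG}, and recent work on other domains \cite{X2}. For weights invariant under a finite reflection group, Xu \cite{X1} obtained uniform summability of high order from Dunkl's intertwining operator. For weights without symmetry, asymptotics of Christoffel functions are available (see \cite{KL}), but we know of no sharp estimate for a single projection. In one variable, by contrast, generalized Jacobi series have been understood since Badkov's work \cite{B}.

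This paper treats the generalized Jacobi weights
\begin{equation}\label{weight}
w(x)=g(x)\prod_{j=1}^J|\ell_j(x)|^{2\ka_j},\qquad \ell_j(x)=\la x,v_j\ra,\quad \ka_j>0 .
\end{equation}
Here $J\ge0$, the $v_j$ are \emph{arbitrary} pairwise non-parallel unit vectors, and $g$ is a positive even $C^\infty$ function on $S^d$. Put $H_j=v_j^\perp$ and
\begin{equation}\label{D}
D=D(w):=d+2\max_{x\in S^d}\sum_{j:\,x\in H_j}\ka_j .
\end{equation}
For the weight of Dai and Xu, $D$ is the number mentioned above. We ask which parts of their theory depend on symmetry, and find that its two halves behave differently.

The projection estimates need no symmetry. They hold for every weight \eqref{weight} in the whole range $|\frac1p-\frac12|\ge\frac1{D+1}$, together with their local form (Theorems \ref{thm:proj} and \ref{thm:cap}).

The summability theorem extends in part. The index $D|\frac1p-\frac12|-\frac12$ is the exact one for
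\[
\tfrac1{D+1}\le|\tfrac1p-\tfrac12|<\tfrac2D
\]
if all $\ka_j>\frac12$, and with $\frac1D$ in place of $\frac2D$ in general (Theorems \ref{thm:ces} and \ref{thm:nec}). An upper restriction is unavoidable. If the mirror image of $H_1$ in $H_2$ is missing from the arrangement, then the means of \emph{every} order are unbounded for $|\frac1p-\frac12|>1/\ka_1$ (Theorem \ref{thm:fail}). The cause is a second peak of the kernel, of relative size $n^{-2}$, at the mirror image of its centre.

For \eqref{weight} we have neither a kernel formula nor a differential equation for the orthogonal polynomials. Our substitute is a local comparison principle: after a cut-off and a change of weight, an orthogonal polynomial of degree $n$ remains concentrated on degrees close to $n$. This is a relative of Korous' theorem \cite[Theorem 7.1.3]{Sz}, and it lets us remove the hyperplanes one at a time. Near their intersection the error is an inverse-square potential. We absorb it by a local smoothing estimate, an idea familiar from dispersive equations \cite{BPST}. The case of one hyperplane, due to Dai and Xu, starts the induction.

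Section 2 collects background and Section 3 states the results. Section 4 contains the two local estimates. Projection operators are treated in Section 5, boundedness of Ces\`aro means in Section 6, their divergence in Section 7, and the unit ball in Section 8.

\section{Preliminary}

We write $A\ls B$ if $A\le cB$ with $c$ depending only on fixed parameters such as $w$, $p$ and $\delta$, and $A\sim B$ if $A\ls B\ls A$. In this section and in Lemmas \ref{lem:comp} and \ref{lem:hardy} we allow $d=1$.

\subsection{Orthogonal polynomials on the sphere}
Let $\|\cdot\|_{w,p}$ be the norm of $L^p(w)=L^p(S^d,w\,d\sigma)$ and $\la\cdot,\cdot\ra_w$ the inner product of $L^2(w)$. Let $\Pi_n$ consist of the restrictions to $S^d$ of polynomials of degree at most $n$, and let $\CH_n(w)=\Pi_n\ominus\Pi_{n-1}$. We denote by $P_n$ and $Q_n$ the orthogonal projections onto $\CH_n(w)$ and $\Pi_n$, and by $P_n(x,y)$ the kernel of $P_n$. For a bounded sequence $m$ put $m(N)=\sum_km(k)P_k$. The Ces\`aro means are
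\[
S_n^\delta=\frac1{A_n^\delta}\sum_{k=0}^nA_{n-k}^\delta P_k,\qquad A_k^\delta=\binom{k+\delta}{k}.
\]

Since $w$ is even, an element of $\CH_n(w)$ has parity $(-1)^n$, and so is the restriction of a homogeneous polynomial of degree $n$. For a unit vector $e$, let $X$ be multiplication by $x_e=\la x,e\ra$. It is self-adjoint and raises degrees by at most one. Hence
\begin{equation}\label{XZ}
X=Z+Z^*,\qquad Z:\CH_n(w)\to\CH_{n-1}(w),\qquad\|Z\|\le1 .
\end{equation}

We call $w$ \emph{conical} if $g=1$ and the $H_j$ have a common point on $S^d$. Then $D=d+2|\ka|$, where $|\ka|=\sum\ka_j$.

\subsection{Separation of variables}\label{sec:sep}
Let $\RR^{d+1}=\RR^{d_1}\times\RR^{d_2}$ with $d_1,d_2\ge1$. Suppose that $g=1$ and that all $v_j$ lie in $\RR^{d_1}$. Write $x=(\omega\sin t,\zeta\cos t)$ with $\omega\in S^{d_1-1}$, $\zeta\in S^{d_2-1}$ and $0<t<\pi/2$, and put
\[
\lambda=|\ka|+\tfrac{d_1-1}2,\qquad \al_a=a+\lambda-\tfrac12,\qquad\be_b=b+\tfrac{d_2-2}2 .
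\]
The map $f\mapsto\tilde f=f\sin^\lambda t\cos^{(d_2-1)/2}t$ is unitary from $L^2(w)$ onto $L^2(dt\,w(\omega)d\omega\,d\zeta)$. Let
\[
\vi=\vi_i^{\al,\be}(t)=c_i\sin^{\al+1/2}t\,\cos^{\be+1/2}t\;P_i^{(\al,\be)}(\cos2t)
\]
be the Jacobi functions, orthonormal in $L^2(0,\pi/2)$. By \cite[(4.24.2)]{Sz},
\begin{equation}\label{ode}
-\vi''+\Bigl(\frac{\al^2-\frac14}{\sin^2t}+\frac{\be^2-\frac14}{\cos^2t}\Bigr)\vi=\nu^2\vi,\qquad\nu=2i+\al+\be+1 .
\end{equation}
If $\al>0$, integrating the derivative of $(1-u)^\al(1+u)^{\be+1}P_i^{(\al,\be)}(u)^2$ over $[-1,1]$ and using orthogonality gives the classical identity
\begin{equation}\label{kato}
\int_0^{\pi/2}\frac{\vi^2}{\sin^2t}\,dt=\frac\nu\al .
\end{equation}

Let $F_{ab}\in\CH_a(w;S^{d_1-1})\otimes\CH_b(1;S^{d_2-1})$; on $S^0$ only the degrees $0$ and $1$ occur. Then $\vi_i^{\al_a,\be_b}F_{ab}$ corresponds to a polynomial of degree $a+b+2i$. These polynomials are orthogonal for distinct $(a,b,i)$, and those with $a+b+2i\le n$ span $\Pi_n$. So each $f\in\CH_n(w)$ has the form
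\begin{equation}\label{expand}
\tilde f=\sum_{a,b}\vi_{ab}(t)F_{ab}(\omega,\zeta),\qquad\|f\|_{w,2}^2=\sum_{a,b}\|F_{ab}\|^2,
\end{equation}
where $\vi_{ab}=\vi_i^{\al_a,\be_b}$ and $a+b+2i=n$. All terms have the same $\nu=n+|\ka|+\frac{d-1}2$. If $A$ and $B$ multiply the $(a,b)$ component by $\al_a$ and $\be_b$, then
\begin{equation}\label{L}
\CL\tilde f=\nu^2\tilde f,\qquad \CL:=-\partial_t^2+\frac{A^2-\frac14}{\sin^2t}+\frac{B^2-\frac14}{\cos^2t}.
\end{equation}

\subsection{Some estimates}
Let $\dist$ be the geodesic distance, $c(x,r)$ the cap with centre $x$ and radius $r$, and $w(E)=\int_Ew\,d\sigma$. For $0<r\le R\le\pi$,
\begin{equation}\label{cap}
w(c(x,r))\sim r^d\prod_j(|\ell_j(x)|+r)^{2\ka_j},\qquad w(c(x,R))\ls(R/r)^Dw(c(x,r)).
\end{equation}
For the first relation see \cite[Chapter 5]{DX2}. The second follows, because the hyperplanes that are sufficiently close to $x$ have a common point on $S^d$. The Marcinkiewicz--Zygmund inequality for doubling weights (\cite{D}, \cite[Chapter 5]{DX2}) contains the bound
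\begin{equation}\label{nik}
|F(x)|^q\,w(c(x,1/n))\ls\|F\|_{w,q}^q,\qquad F\in\Pi_n,\quad 1\le q<\infty .
\end{equation}

By a \emph{bump at $(x,\rho)$}, $0<\rho\le1$, we mean a smooth function $\chi$ supported in $c(x,\rho/2)$ with $|\nabla^i\chi|\ls\rho^{-i}$ for every $i$. For $s\ge1/\rho$ and any fixed $K$ there is a polynomial $\chi_s$ of degree at most $s$ with
\begin{equation}\label{approx}
|\chi(y)-\chi_s(y)|\ls(s\rho)^{-K}(1+\dist(x,y)/\rho)^{-K}.
\end{equation}
Indeed, take a smooth de la Vall\'ee Poussin mean of $\chi$ for the measure $d\sigma$. On $c(x,\rho)$ use Jackson's inequality. Elsewhere use the bound $O(s^d(1+s\dist)^{-K'})$ for the kernel, valid for all $K'$ \cite[\S2.6]{DX2}.

\section{Main Results}

\subsection{Expansions on the sphere}
Let $d\ge2$ and let $w$ be any weight \eqref{weight}. For $1\le p\le\infty$ put
\[
\theta=|\tfrac1p-\tfrac12|,\qquad\delta_w(p)=\max\{D\theta-\tfrac12,0\}.
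\]
When $p=\infty$, the space $L^p(w)$ is to be read as $C(S^d)$.

\begin{thm}\label{thm:proj}
For $n\ge1$,
\begin{enumerate}
\item[(i)] $\|P_nf\|_{w,2}\ls n^{\delta_w(p)}\|f\|_{w,p}$ if $1\le p\le\frac{2(D+1)}{D+3}$;
\item[(ii)] $\|P_nf\|_{w,2}\ls n^{(D-1)\theta/2}\|f\|_{w,p}$ if $\frac{2(D+1)}{D+3}\le p\le2$.
\end{enumerate}
The exponent in {\rm(i)} cannot be lowered.
\end{thm}

\begin{thm}\label{thm:cap}
Let $1\le p\le\frac{2(D+1)}{D+3}$, $n\ge0$ and $0<r\le\pi$. If $f$ vanishes outside $c(x,r)$, then
\[
\|P_nf\|_{w,2}\ls r^{1/2}(1+nr)^{\delta_w(p)}\,w(c(x,r))^{-\theta}\|f\|_{w,p}.
\]
Moreover, $P_n(x,x)\ls[\,n\,w(c(x,1/n))]^{-1}$ for all $x\in S^d$ and $n\ge1$.
\end{thm}

For the coordinate hyperplanes and $g=1$, these are Theorems 3.3 and 3.4 of \cite{DX}. For the Ces\`aro means, put $\tau=2$ if all $\ka_j>\frac12$, and $\tau=1$ otherwise.

\begin{thm}\label{thm:ces}
If $\frac1{D+1}\le\theta<\frac\tau D$ and $\delta>\delta_w(p)$, then the operators $S_n^\delta$ are uniformly bounded on $L^p(w)$, and $S_n^\delta f\to f$ for every $f\in L^p(w)$.
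\end{thm}

\begin{thm}\label{thm:nec}
If $1\le p\le\infty$ and $0<\delta\le\delta_w(p)$, then $S_n^\delta f$ is unbounded in $L^p(w)$ for some $f\in L^p(w)$.
\end{thm}

The Ces\`aro theorem of \cite{DX} has no upper restriction on $\theta$. Without symmetry there must be one.

\begin{thm}\label{thm:fail}
Suppose that the mirror image of $H_1$ in $H_2$ is not one of the $H_j$, and that $\theta>1/\ka_1$. Then for every $\delta>0$ there is $f\in L^p(w)$ such that $S_n^\delta f$ is unbounded in $L^p(w)$.
\end{thm}

For example, take two non-perpendicular hyperplanes with $\ka_1=\ka>2$ and $\ka_2=1$. Theorem \ref{thm:ces} applies up to $\theta=1/(\ka+1+d/2)$, and summability fails beyond $\theta=1/\ka$. So the constant $2$ in the bound $2/D$ cannot be increased. We do not determine what happens between these two values.

\begin{cor}\label{cor:rigid}
Let all $\ka_j>2$. Suppose that for some $\delta>0$, $S_n^\delta f\to f$ uniformly for every continuous $f$. Then the $H_j$ are the mirrors of a finite reflection group. If $g=1$ and the $\ka_j$ are equal, the converse also holds.
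\end{cor}

\subsection{Expansions on the ball}
On the unit ball $B^d$ of $\RR^d$ consider
\[
W(x)=g(x)(1-|x|^2)^{\ka_0-1/2}\prod_{j=1}^J|\la x,v_j\ra|^{2\ka_j},\qquad\ka_0\ge0,
\]
where now $v_j\in\RR^d$ and $g$ is positive, even and smooth on the closed ball. Define $D$, $\tau$ and $\delta_w$ by means of the weight $w=g(x)|x_{d+1}|^{2\ka_0}\prod_j|\la x,v_j\ra|^{2\ka_j}$ on $S^d$.

\begin{cor}\label{cor:ball}
The inequalities of Theorem \ref{thm:proj}, and Theorem \ref{thm:ces}, hold for orthogonal expansions in $L^p(B^d,W)$.
\end{cor}

\section{Local estimates}

\subsection{Comparison of two weights}
Let $w=hw'$, where $h=g\prod_{j\in\mathcal J}|\ell_j|^{2\ka_j}$ for some set $\mathcal J$ of indices. Let $P_k'$ be the projections for $w'$. Given a smooth function $\chi$, put $\Lambda f=\chi h^{1/2}f$.

\begin{lem}\label{lem:comp}
Let $\chi$ be a bump at $(x,\rho)$, where $|\ell_j(x)|\ge\rho$ for $j\in\mathcal J$. Put $\Omega(y)=(1+\dist(x,y)/\rho)^{-1}$. For every fixed $K$, all $f\in\CH_n(w)$ and all $s\ge0$,
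\[
\Bigl(\sum_{|k-n|\ge s}\|P_k'\Lambda f\|_{w',2}^2\Bigr)^{1/2}\ls(1+s\rho)^{-K}\|\Omega f\|_{w,2}.
\]
\end{lem}

\begin{proof}
Since $\|\Lambda f\|_{w',2}=\|\chi f\|_{w,2}$, we may assume that $s\rho$ is large. Moving a constant factor from $h$ to $w'$, we may also assume $h(x)=1$. Fix an integer $M\ge\max\ka_j$ and put $\Phi=\prod_{j\in\mathcal J}(\ell_j/\ell_j(x))^M$. As $|\ell_j/\ell_j(x)|\le\Omega^{-1}$, there is a fixed $C$ with
\[
|\Phi|\ls h^{1/2}\Omega^{-C},\qquad 1\ls h^{-1/2}\Omega^{-C}.
\]
Both $\chi h^{1/2}/\Phi$ and $\chi h^{-1/2}$ are bumps at $(x,\rho)$. Approximate them by \eqref{approx} with degree at most $s/2$, and multiply the first approximant by $\Phi$. This gives polynomials $p_\pm$ of degree less than $s$ with
\[
|\chi h^{\pm1/2}-p_\pm|\ls(s\rho)^{-K}\Omega\,h^{\pm1/2}.
\]
The polynomial $p_+f$ has degree less than $n+s$, and $\|\Lambda f-p_+f\|_{w',2}\ls(s\rho)^{-K}\|\Omega f\|_{w,2}$. This bounds the sum over $k\ge n+s$. If $F$ has degree at most $n-s$, then $p_-F\in\Pi_{n-1}$, so
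\[
|\la\Lambda f,F\ra_{w'}|=|\la f,(\chi h^{-1/2}-p_-)F\ra_w|\ls(s\rho)^{-K}\|\Omega f\|_{w,2}\|F\|_{w',2}.
\]
This bounds the sum over $k\le n-s$.
\end{proof}

By a finite partition of unity, every fixed smooth $\chi$ supported in $\{h>0\}$ satisfies
\begin{equation}\label{diag}
\|P_k'\Lambda P_n\|_{L^2(w)\to L^2(w')}\ls(1+|k-n|)^{-K}.
\end{equation}

\subsection{Local smoothing for Jacobi functions}
Fix $\al_0>0$. Let $\vi$ and $\nu$ be as in \eqref{ode}, with $\al\ge\al_0$ and $\be\ge-\frac12$. Put $\mu=(\nu^2-\be^2)^{1/2}$; this is the frequency of $\vi$ near $t=0$. Since $\nu-\be\ge1$ and $\nu+\be\gtrsim\nu$,
\begin{equation}\label{mu}
\nu\ls\mu^2\le\nu^2 .
\end{equation}

\begin{lem}\label{lem:rad}
For $\rho\ge1/\mu$, with a constant depending only on $\al_0$,
\[
I(\rho):=\int_0^{\min(\rho,1)}\bigl(\vi'^2+\al^2t^{-2}\vi^2+\mu^2\vi^2\bigr)dt\ls\nu\mu\rho .
\]
\end{lem}

\begin{proof}
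Write \eqref{ode} as $-\vi''+V\vi=\mu^2\vi$, where
\[
V=\frac{\al^2}{\sin^2t}-\frac1{4\sin^2t}+V_0,\qquad V_0=(\be^2-\tfrac14)\tan^2t-\tfrac14 .
\]
Let $\eta$ be smooth, equal to $1$ on $[0,1]$ and zero for $t\ge3/2$. Multiplying the equation by $\eta^2\vi$ gives
\[
\int\bigl((\eta\vi)'^2+V\eta^2\vi^2\bigr)=\int(\mu^2\eta^2+\eta'^2)\vi^2 .
\]
On the support of $\eta$ we have $V\ge(\al^2-c)/\sin^2t$. So \eqref{kato} and \eqref{mu} give $I(1)\ls\mu^2$. This proves the lemma for $\rho\ge\rho_1:=\mu/(4\nu)$.

For $1/\mu\le\rho<\rho_1$ we use a Morawetz multiplier. Let $b(t)=\min(t/\rho,1)$ on $[0,\rho_1]$, and let $b$ decrease linearly to $0$ on $[\rho_1,2\rho_1]$. The function $E=\vi'^2+(\mu^2-V)\vi^2$ satisfies $E'=-V'\vi^2$, and $bE=O(t^{2\al})$ at $0$. Hence
\[
\frac1\rho\int_0^\rho E-\int_0^{2\rho_1}bV'\vi^2=\frac1{\rho_1}\int_{\rho_1}^{2\rho_1}E\ls\frac{I(1)}{\rho_1}\ls\nu\mu .
\]
Consider the three terms of $V$ on the left. The term $V_0$ contributes $O(\nu^2\rho_1+1/\rho)=O(\nu\mu)$. Since $b\le t/\rho$, \eqref{kato} shows that the middle term contributes $O(\nu/\rho)=O(\nu\mu)$. The first term contributes at least $(2\rho)^{-1}\int_0^\rho\al^2\vi^2/\sin^2t$, because $2t\cot t\ge3/2$ for $t\le1/2$. Thus $I(\rho)/\rho\ls\nu\mu$.
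\end{proof}

\begin{cor}\label{cor:polar}
Let $w$ be conical and let $x_0\in S^d$ lie on all $H_j$. Then
\[
\int_{c(x_0,r)}|f|^2w\,d\sigma\ls r\|f\|_{w,2}^2,\qquad f\in\CH_n(w),\quad r>0 .
\]
\end{cor}

\begin{proof}
Use \eqref{expand} with $\RR^{d_2}=\RR x_0$. It suffices to show $\int_0^r\vi_{ab}^2\ls r$ for $r\le1$. Here $\be_b=\pm\frac12$. If $\al_a>0$, then $\mu\sim\nu$, and we apply Lemma \ref{lem:rad} for $r\ge1/\mu$ and \eqref{kato} for $r<1/\mu$. The case $\al_a=0$ occurs only for $d=2$, $J=0$, $a=0$. Then $\vi_{ab}^2=(2n+1)\sin t\,P_n^{(0,0)}(\cos t)^2\ls1$ by \cite[Theorem 7.3.3]{Sz}.
\end{proof}

\section{Boundedness of projection operators}

\subsection{The endpoint estimate for conical weights}

\begin{prop}\label{prop:end}
Let $w$ be conical and $q=\frac{2(D+1)}{D-1}$. Then
\[
\|f\|_{w,q}\ls(n+1)^{1/q}\|f\|_{w,2},\qquad f\in\CH_n(w).
\]
\end{prop}

\begin{proof}
For $w=1$ and for $w=|x_1|^{2\ka_1}$ this is the dual form of the endpoint case of \cite[Theorem 3.3(i)]{DX}. Let $J\ge2$ and argue by induction on $J$. The weight $w_j=w/|\ell_j|^{2\ka_j}$ is conical, with $D(w_j)=D-2\ka_j$. Denote its exponent by $q_j$ and its projections by $P_k'$. Then
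\begin{equation}\label{holder}
\frac1q=\frac s2+\frac{1-s}{q_j},\qquad s=s_j:=\frac{2\ka_j}{D+1}\in(0,1).
\end{equation}
We use the coordinates of Section \ref{sec:sep}, with $\RR^{d_1}$ the span of the $v_j$. Then $d_1\ge2$ and $\al_0>0$.

\emph{Step 1: the region $t\ge1/2$.} Each point of this region lies off some $H_j$. So it suffices to estimate $\chi f$, where $\chi$ is smooth and supported off $H_j$. By induction, \eqref{holder} and H\"older's inequality, $\|F\|_{w_j,q}\ls(k+1)^{1/q}\|F\|_{w_j,2}$ on $\CH_k(w_j)$. Hence, by \eqref{diag},
\[
\|\chi f\|_{w,q}\ls\sum_k\|P_k'\Lambda f\|_{w_j,q}\ls(n+1)^{1/q}\|f\|_{w,2}.
\]

\emph{Step 2: approximate eigenfunctions of $w_j$.} Let $\CL_j$ and $A_j$ be the operators \eqref{L} for $w_j$, and let $\nu_k^2$ be the eigenvalue of $\CL_j$ in degree $k$. For $0<T\ls1$ put $W_k=T^{-1}+T\nu^{-2}(\nu_k^2-\nu^2)^2$. Comparison with integrals gives
\[
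\sum_{\nu_k\le2\nu}\frac1{W_k}\le\sum_k\frac T{1+T^2(\nu_k-\nu)^2}\ls1,\qquad
\sum_{\nu_k>2\nu}\frac{\nu_k/\nu}{W_k}\ls\sum_k\frac{T\nu_k/\nu}{1+(T\nu_k^2/\nu)^2}\ls1 .
\]
As $q_j>2$, it follows that $\sum_k\nu_k^{2/q_j}/W_k\ls\nu^{2/q_j}$. The induction hypothesis and the Cauchy--Schwarz inequality now give
\begin{equation}\label{quasi}
\|v\|_{w_j,q_j}\ls\nu^{1/q_j}\bigl(T^{-1/2}\|\tilde v\|_2+T^{1/2}\nu^{-1}\|(\CL_j-\nu^2)\tilde v\|_2\bigr).
\end{equation}
We apply this only when each angular component of $\tilde v$ is smooth and compactly supported in $0<t<\pi/2$. Integration by parts then identifies the differential expression $\CL_j$ with its spectral definition.

\emph{Step 3: one shell.} Choose a smooth partition of unity $\sum\chi_j=1$ on $S^{d_1-1}$ with $\chi_j$ supported off $H_j$. Let $\xi$ be smooth, supported in $[\frac14,2]$ and equal to $1$ on $[\frac12,1]$. For dyadic $\rho\le\frac12$ put $\xi_\rho(t)=\xi(t/\rho)$.

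In \eqref{expand} let $\mu_b=(\nu^2-\be_b^2)^{1/2}$. For a set $S$ of indices $b$, let $f_S$ be the corresponding part of $f$, and put
\[
\CE=\sum_{a,\ b\in S}\|F_{ab}\|^2\int_{\rho/4}^{2\rho}\bigl(\vi_{ab}'^2+\al_a^2t^{-2}\vi_{ab}^2+\mu_b^2\vi_{ab}^2\bigr)dt .
\]
We use sets of two kinds, each with a frequency $M$ and a size $\ve$:
\begin{itemize}
\item[(H)] $S=S_M=\{b:M\le\mu_b<2M\}$ with dyadic $M\ge1/\rho$, and $\ve=\|f_{S_M}\|_{w,2}$;
\item[(L)] $S=\{b:\mu_b<1/\rho\}$, with $M=1/\rho$ and $\ve=\ve_\rho:=(\CE/\nu)^{1/2}$.
\end{itemize}
In both cases $\CE\ls\rho\nu M\ve^2$; in case (H) this is Lemma \ref{lem:rad}.

Let $v=\xi_\rho(t)\chi_j(\omega)|\ell_j(x)|^{\ka_j}f_S\in L^2(w_j)$. Then $\tilde v=\xi_\rho\Lambda\tilde f_S$, where $\Lambda$ is multiplication by $\chi_j(\omega)|\ell_j(\omega)|^{\ka_j}$. By \eqref{L},
\[
(\CL_j-\nu^2)\tilde v=-\Lambda(2\xi_\rho'\partial_t+\xi_\rho'')\tilde f_S+\frac{\xi_\rho}{\sin^2t}(A_j^2\Lambda-\Lambda A^2)\tilde f_S .
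\]
By \eqref{diag} on $S^{d_1-1}$, the block of $A_j^2\Lambda-\Lambda A^2$ from degree $a$ to degree $a'$ has norm $O(\al_a(1+|a-a'|)^{-2})$. Thus $\|(A_j^2\Lambda-\Lambda A^2)F\|\ls\|AF\|$. With $T=\rho\nu/M$ we obtain
\[
\|\tilde v\|_2\ls\frac{\CE^{1/2}}M\ls T^{1/2}\ve,\qquad
\nu^{-1}\|(\CL_j-\nu^2)\tilde v\|_2\ls\frac{\CE^{1/2}}{\nu\rho}\ls T^{-1/2}\ve .
\]

We claim that $\|v\|_{w_j,q_j}\ls\nu^{1/q_j}\ve$. If $T\ls1$, this is \eqref{quasi}. That covers case (L), where $T=\rho^2\nu\ls1$ by \eqref{mu} unless $S$ is empty. In case (H) with $T>1$, use \eqref{quasi} with parameter $1$ and the trivial bound $\|\tilde v\|_2\ls\ve$.

On the support of $v$ we have $|\ell_j|\sim\rho$. By \eqref{holder} and H\"older's inequality,
\begin{equation}\label{shell}
\begin{split}
\|\xi_\rho\chi_jf_S\|_{w,q}\ls\rho^{-s}\|v\|_{w_j,q}&\ls\rho^{-s}T^{s/2}\nu^{(1-s)/q_j}\ve\\
&=\nu^{1/q}(\rho M)^{-s/2}\ve .
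\end{split}
\end{equation}

\emph{Step 4: summation.} Let $s_*=\min s_j$. By \eqref{shell},
\[
\|\xi_\rho f\|_{w,q}\ls\nu^{1/q}\Bigl(\ve_\rho+\sum_{M\ge1/\rho}(\rho M)^{-s_*/2}\|f_{S_M}\|_{w,2}\Bigr).
\]
For fixed $b$, the shells with $\rho<1/\mu_b$ have bounded overlap and lie in $t\le2/\mu_b$. Since $I(2/\mu_b)\ls\nu$, we get $\sum_\rho\ve_\rho^2\ls\|f\|_{w,2}^2$. The $f_{S_M}$ are orthogonal, so Young's inequality gives $\sum_\rho\|\xi_\rho f\|_{w,q}^2\ls\nu^{2/q}\|f\|_{w,2}^2$. As $q>2$, this bounds the $L^q$ norm over $t\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cap}}
Let $\mathsf B=c(x,r)$, and let $f\in\CH_n(w)$ with $\|f\|_{w,2}=1$. Write $\theta=\frac12-\frac1q$. We first show that
\begin{equation}\label{loc}
\|f\|_{L^q(\mathsf B,w)}\ls r^{1/2}(1+nr)^{(D-1)\theta/2}w(\mathsf B)^{-\theta},\qquad0\le\theta\le\tfrac1{D+1}.
\end{equation}
Here $D$ may be any fixed number not less than $D(w)$. By \eqref{diag} with $\chi=1$ and $h=g$, we may assume $g=1$. We use induction on $J$.

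Put $\rho=\rho(x)=\max_j|\ell_j(x)|$, with $\rho=0$ if $J=0$. If $w$ is conical, then $x$ is within $O(\rho)$ of a common point of the $H_j$. Otherwise $\rho\ge c_0>0$ on all of $S^d$. In both cases, using Corollary \ref{cor:polar} in the first,
\begin{equation}\label{big}
\int_{c(x,R)}|f|^2w\,d\sigma\ls R\qquad(R\ge\rho/4).
\end{equation}

Suppose that $r<\rho/4$. Choose $j$ with $|\ell_j(x)|=\rho$. Apply Lemma \ref{lem:comp} with $h=|\ell_j|^{2\ka_j}$ and a bump at $(x,\rho)$ equal to $1$ on $c(x,\rho/4)$. Summing \eqref{big} over dyadic radii gives $\|\Omega f\|_{w,2}^2\ls\rho$. Group the degrees $k$ into blocks of length $1/\rho$, and use the Cauchy--Schwarz inequality in each block. Since $1+kr\le(1+nr)(1+|k-n|\rho)$, we get
\[
\sum_k(1+kr)^{(D-1)\theta/2}\|P_k'\Lambda f\|_{w',2}\ls(1+nr)^{(D-1)\theta/2}.
\]
On $\mathsf B$ we have $h\sim\rho^{2\ka_j}$, so
\[
w(\mathsf B)^\theta\|f\|_{L^q(\mathsf B,w)}\sim w'(\mathsf B)^\theta\|\Lambda f\|_{L^q(\mathsf B,w')}.
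\]
The induction hypothesis, applied to each $P_k'\Lambda f$, gives \eqref{loc}.

Suppose that $r\ge\rho/4$. If $w$ is not conical, then $r\sim1$. We cover $S^d$ by finitely many caps of radius $c_0/8$ and use the previous case. If $w$ is conical, put $D_0=D(w)$, so that $w(\mathsf B)\sim r^{D_0}$. H\"older's inequality between \eqref{big} and Proposition \ref{prop:end} gives
\[
\|f\|_{L^q(\mathsf B,w)}\ls r^{\frac{1-(D_0+1)\theta}2}(n+1)^{\frac{(D_0-1)\theta}2}=r^{\frac12-D_0\theta}\bigl((n+1)r\bigr)^{\frac{(D_0-1)\theta}2}.
\]
This case includes $J=0$, and the proof of \eqref{loc} is complete.

Next let $L\ge\max(n,1)$ be an integer and $y\in S^d$. Apply \eqref{nik} to the polynomial
\[
F=f\cdot\frac{\sin((L+\frac12)t)}{(2L+1)\sin(t/2)}\in\Pi_{2L},\qquad t=\dist(y,\cdot).
\]
We have $|F|\ls|f|(1+Lt)^{-1}$, so \eqref{loc} with $q=2$ gives $\|F\|_{w,2}^2\ls1/L$. Hence
\begin{equation}\label{stek}
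|f(y)|^2\ls[\,L\,w(c(y,1/L))]^{-1}.
\end{equation}
With $L=n$ this is the stated bound for $P_n(y,y)$. With $L=\lceil n+1/r\rceil$ and \eqref{cap}, it gives the case $\theta=\frac12$ of
\[
\|f\|_{L^q(\mathsf B,w)}\ls r^{1/2}(1+nr)^{D\theta-1/2}w(\mathsf B)^{-\theta},\qquad\tfrac1{D+1}\le\theta\le\tfrac12 .
\]
The case $\theta=\frac1{D+1}$ is \eqref{loc}, and H\"older's inequality gives the rest. The theorem follows by duality. \qed

\subsection{Proof of Theorem \ref{thm:proj}}
Part (i) is Theorem \ref{thm:cap} with $r=\pi$. Part (ii) follows by interpolation with $p=2$.

For sharpness, let the maximum in \eqref{D} be attained at $x_0$, so that $w(c(x_0,r))\sim r^D$. Testing with a fixed high power of the quotient of sines above gives
\[
\sum_{k\le n}P_k(x_0,x_0)=\sup_{F\in\Pi_n}|F(x_0)|^2/\|F\|_{w,2}^2\gtrsim n^D .
\]
So $P_k(x_0,x_0)\gtrsim k^{D-1}$ for infinitely many $k$. For these $k$ and $f=P_k(x_0,\cdot)$, \eqref{nik} gives $\|f\|_{w,p'}\gtrsim k^{(D-1)/2-D/p'}\|f\|_{w,2}$. The exponent equals $\delta_w(p)$. \qed

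\section{Boundedness of Ces\`aro means}

The passage from projection estimates to summability goes back to Fefferman \cite{F}. It normally uses rapid decay of kernels, which is not available here. We replace it by commutator estimates of order $\tau$.

\subsection{Asymptotic commutativity}

\begin{lem}\label{lem:hardy}
If all $\ka_j>\frac12$, then $\|f/\ell_j\|_{w,2}^2\ls(n+1)\|f\|_{w,2}^2$ for $f\in\CH_n(w)$ and $1\le j\le J$.
\end{lem}

\begin{proof}
By \eqref{diag} we may assume $g=1$. We use induction on $J$, for all $d\ge1$ at once. Let $\RR^{d_1}$ be the span of the $v_i$. If $J=1$, then $|\ell_1|=\sin t$ and $\al_a\ge\ka_1-\frac12>0$. The claim follows from \eqref{expand} and \eqref{kato}.

Let $J\ge2$ and $d_1=d+1$. Take a partition of unity with $\chi_i$ supported off $H_i$. The function $\chi_j/\ell_j$ is bounded. For $i\ne j$ put $w'=w/|\ell_i|^{2\ka_i}$. By induction and \eqref{diag},
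\[
\|\chi_if/\ell_j\|_{w,2}\le\sum_k\|(P_k'\Lambda f)/\ell_j\|_{w',2}\ls(n+1)^{1/2}\|f\|_{w,2}.
\]

Let $J\ge2$ and $d_1\le d$. The previous case applies on $S^{d_1-1}$, so in \eqref{expand} we have $\|F_{ab}/\ell_j(\omega)\|^2\ls\al_a\|F_{ab}\|^2$. For $a\ne a'$, the functions $\vi_{ab}$ and $\vi_{a'b}$ solve \eqref{ode} with the same $\be$ and $\nu$, and their Wronskian vanishes at both endpoints. Green's formula gives $\int\vi_{ab}\vi_{a'b}\sin^{-2}t\,dt=0$. Since $\ell_j(x)=\ell_j(\omega)\sin t$, \eqref{kato} yields
\[
\|f/\ell_j\|_{w,2}^2=\sum_{a,b}\frac\nu{\al_a}\|F_{ab}/\ell_j(\omega)\|^2\ls\nu\|f\|_{w,2}^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:comm}
If all $\ka_j>\frac12$, then the operator $Z$ in \eqref{XZ} satisfies
\[
\|(ZZ^*-Z^*Z)P_n\|\ls(n+1)^{-1}.
\]
\end{prop}

\begin{proof}
Let $n\ge1$ and let $f\in\CH_n(w)$ be real with norm $1$. All norms and inner products of functions are those of $L^2(w)$. We must show that $\|Zf\|^2-\|Z^*f\|^2=O(1/n)$.

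Let $\CD$ be differentiation along the tangent field $e-x_ex$, and put $\psi=\CD w/w$. We have
\[
|\psi|^2+|\nabla\CD w|/w\ls1+\sum_j\ell_j^{-2}.
\]
Since $\ka_j>\frac12$, both $u=w$ and $u=\CD w$ are continuous with integrable gradient. For these $u$ and smooth $F$,
\begin{equation}\label{ibp}
\int(\CD F)\,u\,d\sigma=\int F\,(d\,x_eu-\CD u)\,d\sigma .
\end{equation}
Lemma \ref{lem:hardy}, together with \eqref{ibp} for $u=\CD w$ and $F=f^2$, gives
\begin{equation}\label{psi}
\|\psi f\|^2\ls n,\qquad|\la\psi f,\CD f\ra|\ls n .
\end{equation}

A homogeneous polynomial $F$ of degree $k$ satisfies $\CD F=\partial_eF-kx_eF$ on the sphere. So the part of $\CD f$ orthogonal to $\Pi_{n-1}$ is $-nZ^*f$. For $F\in\CH_k(w)$ with $k<n$, the same formula gives $\la f,\CD F\ra=-(n-1)\la Zf,F\ra$. Apply \eqref{ibp} to $fF$ with $u=w$ to find $\la\CD f,F\ra$. The result is
\begin{equation}\label{ladder}
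\CD f=(n+d-1)Zf-nZ^*f-Q_{n-1}(\psi f).
\end{equation}

Take the inner product of \eqref{ladder} with $Xf=Zf+Z^*f$. By \eqref{ibp} the left side is $O(1)-\frac12\la\psi f,Xf\ra$. Therefore
\[
n\bigl(\|Zf\|^2-\|Z^*f\|^2\bigr)=O(1)+\tfrac12\la\psi f,Zf-Z^*f\ra .
\]
Now take the inner product of \eqref{ladder} with $\psi f$. By \eqref{psi},
\[
n\la\psi f,Zf-Z^*f\ra=\la\psi f,\CD f\ra-(d-1)\la\psi f,Zf\ra+\|Q_{n-1}(\psi f)\|^2=O(n).
\]
The last two displays prove the proposition.
\end{proof}

\subsection{Multipliers supported in a short interval}

\begin{lem}\label{lem:mult}
Let $1\le p\le\frac{2(D+1)}{D+3}$ and $1\le M\ls n$. Let $m$ be supported in an interval of length $O(M)$ contained in $[0,n]$, with $|\Delta^im|\ls M^{-i}$ for $i=0,1,2$. Assume that $\Delta m(k)\ne0$ only if $k+1\gtrsim n$. Then
\[
\|m(N)\|_{L^p(w)\to L^p(w)}\ls(n/M)^{\delta_w(p)}\sum_{1\le2^i\ls M}2^{i(D\theta-\tau)}.
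\]
\end{lem}

\begin{proof}
Put $\ad_eT=XT-TX$. On $\CH_k(w)$ we have
\begin{align*}
\ad_em(N)={}&(m(k)-m(k-1))Z+(m(k)-m(k+1))Z^*,\\
\ad_e^2m(N)={}&\Delta^2m(k-2)Z^2+\Delta^2m(k)Z^{*2}-2\Delta^2m(k-1)Z^*Z\\
&+2(m(k)-m(k+1))(ZZ^*-Z^*Z).
\end{align*}
So for $0\le l\le\tau$ the operator $\ad_e^lm(N)$ has norm $O(M^{-l})$ on each $\CH_k(w)$; for $l=2$ we use Proposition \ref{prop:comm}. It changes degrees by at most two, and it vanishes for all but $O(M)$ degrees $k\le n+2$. If $f$ is supported in a cap $\mathsf B$ of radius $R$, $1/M\le R\ls1$, Theorem \ref{thm:cap} therefore gives
\begin{equation}\label{ad}
\|(\ad_e^lm(N))f\|_{w,2}\ls M^{-l}(MR)^{1/2}(nR)^{\delta_w(p)}w(\mathsf B)^{-\theta}\|f\|_{w,p}.
\end{equation}

Let $K(x,y)$ be the kernel of $m(N)$. Take a smooth partition $1=\phi_0(z)+\sum_{i\ge1}\phi(2^{-i}z)$ on $\RR^{d+1}$, with $\phi_0$ supported in a ball and $\phi$ in an annulus. Substituting $z=M(x-y)$ splits $m(N)$ into operators $T_i$ with $2^i\ls M$. Put $R=2^i/M$.

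Write $\phi(z)=\sum_ez_e^\tau\phi_e(z)$, where $e$ runs through the coordinate vectors and $\phi_e=\phi\,z_e^{2-\tau}/|z|^2$. For $i\ge1$ the kernel of $T_i$ is
\[
R^{-\tau}\sum_e\phi_e\bigl((x-y)/R\bigr)\,(x_e-y_e)^\tau K(x,y).
\]
Here $(x_e-y_e)^\tau K$ is the kernel of $\ad_e^\tau m(N)$. By Fourier inversion, $\phi_e((x-y)/R)$ is an absolutely convergent integral of products of unimodular functions of $x$ and of $y$. So $R^\tau T_i$ obeys \eqref{ad} with $l=\tau$. In the same way $T_0$ obeys it with $l=0$.

The function $T_if$ is supported in a fixed multiple of $\mathsf B$. H\"older's inequality and \eqref{cap} give
\[
\|T_if\|_{w,p}\ls(MR)^{1/2-\tau}(nR)^{\delta_w(p)}\|f\|_{w,p}=2^{i(D\theta-\tau)}(n/M)^{\delta_w(p)}\|f\|_{w,p}.
\]
A general $f$ is a sum of disjointly supported pieces, carried by caps of radius $R$ whose multiples have bounded overlap. So the same bound holds for all $f$, and we sum over $i$.
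\end{proof}

\subsection{Proof of Theorem \ref{thm:ces}}
By duality let $p<2$. Since $D\theta<\tau$, the sum in Lemma \ref{lem:mult} is bounded. Put $a(k)=A_{n-k}^\delta/A_n^\delta$ for $k\le n$, and $a(k)=0$ for $k>n$. Recall that $\Delta^iA_k^\delta=O((k+1)^{\delta-i})$. Let $\eta$ be smooth, equal to $1$ on $[0,\frac14]$ and zero on $[\frac12,\infty)$, and write
\[
a(k)=\eta(k/n)+\eta(k/n)(a(k)-1)+(1-\eta(k/n))a(k).
\]
The first term is covered by Lemma \ref{lem:mult} with $M=n$.

Split the second smoothly into dyadic pieces $k\sim M$. Each is $M/n$ times a multiplier as in the lemma, with $n$ replaced by a constant multiple of $M$. The total norm is $\ls\sum_{M\ls n}M/n\ls1$.

Split the third smoothly into dyadic pieces $n-k+1\sim M$. Each is $(M/n)^\delta$ times a multiplier as in the lemma. The total norm is $\ls\sum_{M\ls n}(M/n)^{\delta-\delta_w(p)}\ls1$.

Convergence follows from the density of polynomials. \qed

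\section{Divergence of Ces\`aro means}

By duality and the uniform boundedness principle, it suffices to show for $1\le p<2$ that the norms of $S_n^\delta$ on $L^p(w)$ are unbounded.

\subsection{Transference to the normal space}
Let $E$ be a subspace with $1\le\dim E\le d-1$. Let $x_0\in E\cap S^d$ be such that every $H_j$ through $x_0$ contains $E$. Put $w_0=\prod_{x_0\in H_j}|\ell_j|^{2\ka_j}$. We use the notation of Section \ref{sec:sep} for $w_0$, with $\RR^{d_1}=E^\perp$.

Let $\mathcal U$ be the span of the functions $F(r)Y(\omega)$ of $y=r\omega\in E^\perp$, where $F\in C_c(0,\infty)$, $Y\in\CH_a(w_0;S^{d_1-1})$ and $a\ge0$. The Hankel transform
\[
\widehat F_a(s)=\int_0^\infty F(r)(rs)^{1/2}J_{\al_a}(rs)\,r^\lambda dr
\]
is unitary from $L^2(r^{2\lambda}dr)$ onto $L^2(ds)$. Let $T_m$ be the operator on $L^2(E^\perp,w_0)$ that multiplies $\widehat F_a$ by $m$, for every $a$. The next lemma is a variant of Igari's transference theorem \cite{I}.

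\begin{lem}\label{lem:trans}
Let $m$ be real and continuous on $[0,\infty)$ and vanish at infinity. Suppose that $\sup_k|m_n(k)-m(k/n)|\to0$ and that the $m_n(N)$ are uniformly bounded on $L^p(w)$. Then
\[
|\la T_mU,V\ra|\ls\|U\|_{L^p(E^\perp,w_0)}\|V\|_{L^{p'}(E^\perp,w_0)},\qquad U,V\in\mathcal U .
\]
\end{lem}

\begin{proof}
Write $w=hw_0$, and let $N_0$ refer to $w_0$. Take a smooth $\chi\ge0$ supported in $\{h>0\}$ with $\chi(x_0)>0$. By \eqref{diag} and uniform continuity,
\[
\|\Lambda m_n(N)-m(N_0/n)\Lambda\|\ls\sum_{l\in\mathbb Z}\frac{\sup_k|m_n(k)-m((k+l)/n)|}{(1+|l|)^2}\to0 .
\]
For $x=(y,z)\in S^d$ put $U_n(x)=U(ny)$ and $V_n(x)=V(ny)$. Their $L^2$ norms are $O(n^{-\lambda-1/2})$. With $f_n=\chi h^{-1/2}U_n$ and $g_n=\chi h^{-1/2}V_n$ we get
\[
\la m_n(N)f_n,g_n\ra_w=\la\chi^2U_n,m(N_0/n)V_n\ra_{w_0}+o(n^{-2\lambda-1}).
\]
The functions $U_n$ and $m(N_0/n)V_n$ do not depend on $\zeta$. On the support of $U_n$, the mean of $\chi^2$ over $\zeta$ tends uniformly to a positive constant. So $\chi^2$ may be replaced by that constant.

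Next, $n^{2\lambda+1}\la U_n,m(N_0/n)V_n\ra_{w_0}$ tends to a fixed positive multiple of $\la T_mU,V\ra$. To see this, we may assume that $m$ has compact support, since both quantities are uniformly continuous in the supremum norm of $m$. By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}, $\vi_i^{\al,\be}(t)=(2\nu t)^{1/2}J_\al(\nu t)+o(1)$ as $i\to\infty$, uniformly for bounded $\nu t$. So for $U=FY$ the radial coefficients of $U_n$ are $n^{-\lambda-1}(\sqrt2\,\widehat F_a(\nu/n)+o(1))$, and the inner product is a Riemann sum. Any bounded number of indices $i$ contributes nothing in the limit.

Finally, $\limsup n^{2\lambda+1}\|f_n\|_{w,p}\|g_n\|_{w,p'}\ls\|U\|_p\|V\|_{p'}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}
Let the maximum in \eqref{D} be attained at $x_0$ and take $E=\RR x_0$. Then $2\lambda+1=D$. Suppose that the $S_n^\delta$ are uniformly bounded. Lemma \ref{lem:trans} with $a=0$ shows that $(1-s)_+^\delta$ is a Hankel multiplier on $L^p(r^{D-1}dr)$.

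We conclude by the argument of Herz \cite{H}. Let $\eta\in C_c^\infty(0,\infty)$ equal $1$ near $1$. Apply the multiplier to the rapidly decreasing function $F$ with $\widehat F_0(s)=s^\lambda(1+s)^\delta\eta(s)$. The result is $c\,r^{-D/2-\delta}J_{D/2+\delta}(r)$, $c\ne0$, plus a rapidly decreasing function. It lies in $L^p(r^{D-1}dr)$ only if $\delta>D\theta-\frac12$. \qed

\subsection{The reflected peak on the circle}
Let $w_0(t)=\prod_j|\sin(t-t_j)|^{2\ka_j}$ on $S^1$, with the $t_j$ distinct modulo $\pi$. Put $\ka=\ka_1$ and $t_*=2t_2-t_1$. Assume that $\ka>2$ and $w_0(t_*)\ne0$.

Let $\phi_a$ be the Szeg\H o polynomials for the weight $\prod_j|z-e^{2it_j}|^{2\ka_j}$. We scale them so that $\Phi_a(t)=e^{-iat}\phi_a(e^{2it})$ has norm one in $L^2(w_0)$. Szeg\H o's recurrence, with Verblunsky coefficients $\gamma_a$, reads
\begin{equation}\label{rec}
(1-|\gamma_a|^2)^{1/2}\,\Phi_{a+1}=e^{it}\Phi_a-\overline{\gamma_a}\,e^{-it}\,\overline{\Phi_a}.
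\end{equation}
Theorems 1--3 of Mart\'inez-Finkelshtein, McLaughlin and Saff \cite{MMS} give the following as $a\to\infty$.
\begin{itemize}
\item[(a)] $\gamma_a=a^{-1}\sum_jc_je^{-2iat_j}+O(a^{-2})$, where $|c_j|=\ka_j$.
\item[(b)] Near $t_*$, $e^{-iat}\Phi_a(t)$ converges uniformly to a function without zeros.
\item[(c)] Near $t_1$, $|\Phi_a|\ls a^\ka$. Moreover $a^{-\ka}e^{-iat_1}\Phi_a(t_1+s/a)\to G(s)$ locally uniformly on $\RR$, and $G(0)\ne0$.
\end{itemize}

\begin{prop}\label{prop:ghost}
Let real functions $m_n$ converge to $m(x)=e^{-x^2}$ in the Schwartz space. Let $K_n$ be the kernel of $m_n(N/n)$ on $L^2(S^1,w_0)$. Then $n^{1-\ka}K_n(t_*+s/n,t_1+s'/n)$ converges, locally uniformly in $(s,s')\in\RR^2$, to a function that is not identically zero.
\end{prop}

\begin{proof}
Put $t=t_*+s/n$, $t'=t_1+s'/n$ and $u=t-t'$. Then $u\to u_0=t_*-t_1$, and $\sin u_0\ne0$ because $w_0(t_*)\ne0$. Let
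\[
U_a=\Phi_a(t)\overline{\Phi_a(t')},\qquad Y_a=\gamma_ae^{i(t+t')}\Phi_a(t)\Phi_a(t').
\]
The trigonometric polynomials of degree at most $a$ and parity $(-1)^a$ are the functions $e^{-iat}F(e^{2it})$ with $\deg F\le a$. By the Christoffel--Darboux formula \cite[Theorem 11.4.2]{Sz}, their reproducing kernel is $\Im U_{a+1}/\sin u$. The kernel of $P_a$ is the difference of these kernels for $a$ and $a-2$. Hence
\[
K_n(t,t')=\frac{\Im S}{\sin u},\qquad S=\sum_{a\ge1}b_aU_a,\qquad b_a=m_n(\tfrac{a-1}n)-m_n(\tfrac{a+1}n).
\]
By \eqref{rec} and (a)--(c), $U_{a+1}=e^{iu}U_a-2\Re Y_a+O(a^{\ka-2})$. Multiplying by $b_{a+1}$ and summing gives
\begin{equation}\label{S}
(1-e^{iu})S=e^{iu}\sum_{a\ge1}(b_{a+1}-b_a)U_a-2\Re\sum_{a\ge1}b_{a+1}Y_a+O(n^{\ka-2}).
\end{equation}

Put $x=a/n$. Then $nb_a=-2m'(x)+o(1)$ and $n^2(b_{a+1}-b_a)=-2m''(x)+o(1)$, and both decay rapidly in $x$, uniformly in $n$. By (a)--(c) and the relation $t_*+t_1=2t_2$, locally uniformly in $x>0$,
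\begin{align*}
n^{-\ka}U_a&=e^{iau_0}\,c'x^\ka e^{isx}\,\overline{G(s'x)}+o(1),\\
n^{1-\ka}Y_a&=\sum_je^{2ia(t_2-t_j)}\,c_j'x^{\ka-1}e^{isx}G(s'x)+o(1),\qquad c_j'\ne0 .
\end{align*}
The left sides are $O(x^\ka)$ and $O(x^{\ka-1})$ for all $a\ge1$.

After division by $n^{\ka-1}$, the sums in \eqref{S} are thus Riemann sums twisted by factors $e^{ia\vartheta}$. Such sums tend to zero unless $\vartheta\in2\pi\mathbb Z$. Only the term $j=2$ survives. Since $\Im(1-e^{iu})^{-1}=\frac12\cot\frac u2$,
\[
n^{1-\ka}K_n(t,t')\to\frac1{\sin^2(u_0/2)}\Re\Bigl(c_2'\int_0^\infty m'(x)x^{\ka-1}G(s'x)e^{isx}dx\Bigr).
\]
For $s'=0$ this is the sum of the Fourier transforms of two nonzero functions carried by opposite half-lines. So it is not identically zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}
Let $E=H_1\cap H_2$. Choose $x_0\in E\cap S^d$ off all $H_j$ that do not contain $E$. Then $E^\perp$ is a plane. On its unit circle $w_0$ has the form considered above: $w_0(t_*)\ne0$ by hypothesis, and $\ka>1/\theta\ge2$.

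Suppose that the $S_n^\delta$ are uniformly bounded on $L^p(w)$. Means of higher order are convex combinations of them, so we may take $\delta$ to be an integer. Summation by parts $\delta+1$ times shows that the operators $e^{-N^2/n^2}$ are uniformly bounded. Hence Lemma \ref{lem:trans} applies to $m(s)=e^{-s^2}$.

Fix a nonzero $\chi\ge0$ in $C_c(0,1)$ and put $F(r)=r^{-\lambda}\chi(r-n)$. The product of the norms of $F$ in $L^p(r^{2\lambda}dr)$ and $L^{p'}(r^{2\lambda}dr)$ is bounded in $n$. Take $U=F(r)f_1(\omega)$ and $V=F(r)f_2(\omega)$. For trigonometric polynomials $f_1,f_2$, and then for continuous functions, we obtain on $S^1$
\begin{equation}\label{circle}
|\la M_n(N)f_1,f_2\ra_{w_0}|\ls\|f_1\|_{w_0,p}\|f_2\|_{w_0,p'},\qquad M_n(a)=\int_0^\infty e^{-s^2}\widehat F_a(s)^2ds .
\end{equation}
By Weber's formula \cite[\S13.31]{W}, with $z=rr'/2$,
\[
M_n(a)=2^{-1/2}\iint\chi(r-n)\chi(r'-n)\,e^{-(r-r')^2/4}\sqrt z\,e^{-z}I_{\al_a}(z)\,dr\,dr' .
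\]
Let $\eta\in C_c^\infty(-1,1)$ be even and equal to $1$ near $0$. Schl\"afli's integral \cite[\S6.22]{W} gives, uniformly in $\al\ge0$,
\[
\sqrt z\,e^{-z}I_\al(z)=\frac{\sqrt z}{2\pi n}\int_\RR e^{-z(1-\cos(y/n))}\eta(y/n)\,e^{i\al y/n}dy+O(e^{-cn^2}).
\]
Since $z/n^2\to\frac12$ uniformly, the factor in front of $e^{i\al y/n}$ tends to $e^{-y^2/4}$ in the Schwartz space. Therefore $M_n(a)=c_1m_n(a/n)+O(e^{-cn^2})$, where $c_1>0$ and $m_n$ is as in Proposition \ref{prop:ghost}.

Choose nonzero $F_1,F_2\ge0$ in $C_c(\RR)$ such that the limit in that proposition has constant nonzero sign for $s'\in\operatorname{supp}F_1$ and $s\in\operatorname{supp}F_2$. Put $f_1(t)=F_1(n(t-t_1))$ and $f_2(t)=F_2(n(t-t_*))$. The weight vanishes to order $2\ka$ at $t_1$ and is positive at $t_*$. So for large $n$ the left side of \eqref{circle} is
\[
\gtrsim n^{\ka-1}\cdot n^{-1-2\ka}\cdot n^{-1}=n^{-\ka-3},
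\]
while the right side is $O(n^{-1-2\ka/p})$. This forces $\ka\theta\le1$, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:rigid}}
Apply Theorem \ref{thm:fail} with $p=\infty$ to every ordered pair of hyperplanes. It shows that the set $\{\pm v_j\}$ is invariant under reflection in each $H_j$. So it is the root system of a finite reflection group, whose mirrors are the $H_j$. Conversely, under the stated assumptions $w$ is a Dunkl weight, and the means converge uniformly for $\delta>|\ka|+\frac{d-1}2$ by \cite{X1}. \qed

\section{Proof of the results on the ball}

For $f$ on $B^d$ put $F(x,x_{d+1})=f(x)$. Up to a constant factor, $f\mapsto F$ is an isometry of $L^p(B^d,W)$ onto the functions in $L^p(w)$ that are even in $x_{d+1}$. It maps the polynomials of degree at most $n$ onto the elements of $\Pi_n$ that are even in $x_{d+1}$. The operator $Q_n$ commutes with the reflection $x_{d+1}\mapsto-x_{d+1}$. So this map intertwines the projections of each degree, and hence the Ces\`aro means. Corollary \ref{cor:ball} now follows from Theorems \ref{thm:proj} and \ref{thm:ces}. \qed

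\begin{thebibliography}{99}

\bibitem{B} V. M. Badkov, Convergence in the mean and almost everywhere of Fourier series in polynomials orthogonal on an interval, \emph{Math. USSR-Sb.} \textbf{24} (1974), 223--256.

\bibitem{BC} A. Bonami and J.-L. Clerc, Sommes de Ces\`aro et multiplicateurs des d\'eveloppements en harmoniques sph\'eriques, \emph{Trans. Amer. Math. Soc.} \textbf{183} (1973), 223--263.

\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh, Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential, \emph{J. Funct. Anal.} \textbf{203} (2003), 519--549.

\bibitem{D} F. Dai, Multivariate polynomial inequalities with respect to doubling weights and $A_\infty$ weights, \emph{J. Funct. Anal.} \textbf{235} (2006), 137--170.

\bibitem{DG} F. Dai and Y. Ge, Sharp estimates of the Ces\`aro kernels for weighted orthogonal polynomial expansions in several variables, \emph{J. Funct. Anal.} \textbf{280} (2021).

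\bibitem{DX} F. Dai and Y. Xu, Boundedness of projection operators and Ces\`aro means in weighted $L^p$ space on the unit sphere, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 3189--3221; arXiv:0706.0756.

\bibitem{DX2} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem{F} C. Fefferman, A note on spherical summation multipliers, \emph{Israel J. Math.} \textbf{15} (1973), 44--52.

\bibitem{H} C. S. Herz, On the mean inversion of Fourier and Hankel transforms, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{40} (1954), 996--999.

\bibitem{I} S. Igari, On the multipliers of Hankel transform, \emph{T\^ohoku Math. J.} \textbf{24} (1972), 201--206.

\bibitem{KL} A. Kro\'o and D. S. Lubinsky, Christoffel functions and universality in the bulk for multivariate orthogonal polynomials, \emph{Canad. J. Math.} \textbf{65} (2013), 600--620.

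\bibitem{LX} Z. Li and Y. Xu, Summability of orthogonal expansions of several variables, \emph{J. Approx. Theory} \textbf{122} (2003), 267--333.

\bibitem{MMS} A. Mart\'inez-Finkelshtein, K. T.-R. McLaughlin and E. B. Saff, Asymptotics of orthogonal polynomials with respect to an analytic weight with algebraic singularities on the circle, \emph{Int. Math. Res. Not.} (2006); arXiv:math/0605715.

\bibitem{So} C. D. Sogge, Oscillatory integrals and spherical harmonics, \emph{Duke Math. J.} \textbf{53} (1986), 43--65.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\bibitem{X1} Y. Xu, Integration of the intertwining operator for $h$-harmonic polynomials associated to reflection groups, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 2963--2973.

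\bibitem{X2} Y. Xu, Addition formula for two families of orthogonal polynomials in several variables, arXiv:2610.05314.

\end{thebibliography}

\end{document}
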